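\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rad}{\mathbf{Rad}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\hout}{\widehat{\mathrm{out}}}
\newcommand{\bg}{\bar\gamma}
\begin{document}

\title{Tight Bounds for Sublinear Time Minimum Enclosing Ball (With Outliers)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how many points must be read to approximate the Minimum Enclosing Ball (MEB) with outliers in $\R^d$. Suppose that the optimal ball may miss a fraction $\gamma\le 1/2$ of the input, and that we may enlarge its radius by a factor $1+\epsilon$ and miss a further small fraction $\delta$. For success probability $1-\eta$, the answer is $\Theta\big(\frac{\gamma+\delta}{\delta^2}(\min\{d,\frac1\epsilon\}+\log\frac1\eta)\big)$, including the cases $\epsilon=0$ and $\gamma=0$. We also improve Ding's two algorithms for MEB without outliers. The factor $\exp(O(1/\epsilon^2))$ in his one-pass hybrid algorithm is replaced by $O(1/(\epsilon^2\delta))$, and stable instances are solved in optimal time. We answer his question on covering approximation by showing that $\Theta(d^2/\delta)$ matrix entries have to be read. Finally, we study the running time with outliers. Under Gap-ETH, the factor $(\gamma/\delta)^{\Theta(1/\epsilon)}$ is unavoidable when $\gamma/\delta$ is large. When $\gamma/\delta$ is small we reduce the exponent, and obtain polynomial time for $\gamma\le\sqrt{\epsilon}\,\delta$.
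\end{abstract}

\section{Introduction}

The \emph{Minimum Enclosing Ball (MEB)} of $n$ points in $\R^d$ is a basic tool in machine learning. It is the optimization problem behind core vector machines~\cite{TKC}. Its robust version, in which a fraction $\gamma$ of the points may stay uncovered, is used to detect outliers and to build confidence sets~\cite{GSSV}.

When $n$ is very large, one would like to work from a sample. Ding~\cite{Ding} gave three algorithms of this kind. The first computes a \textbf{radius approximation}, a slightly too large ball that covers every point, provided that the instance is stable. The second is a hybrid algorithm for arbitrary instances. It makes one extra pass over the data and returns either a radius approximation or a \textbf{covering approximation}, a ball of at most the optimal radius that misses few points. The third allows outliers and relaxes both criteria. The last two have costs exponential in the inverse of the radius error, and none of the three comes with a matching lower bound. This leads to the following question.

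\smallskip
\emph{How much of the input has to be read in order to approximate the MEB, with or without outliers, and which of the exponential costs are necessary?}

\subsection{Our Main Ideas and Results}

Let $\epsilon$ be the relative error in the radius, $\delta$ the additional fraction of uncovered points, and $\eta$ the failure probability. Our main result is that the sample complexity of MEB with outliers is
\begin{equation}\label{eq-main}
\Theta\Big(\frac{\gamma+\delta}{\delta^2}\Big(\min\Big\{d,\frac1\epsilon\Big\}+\log\frac1\eta\Big)\Big).
\end{equation}
The upper bound (Theorem~\ref{the-main}) holds for all values of the parameters. The lower bound (Theorem~\ref{the-rows}) holds even for adaptive algorithms, and matches it whenever $\gamma$ is bounded away from $1$ and $\delta\le(1-\gamma)/50$. Table~\ref{tab} lists all the results.

A union bound over all core-sets gives (\ref{eq-main}) with an additional factor $\log(1/\delta)$, and the difficulty is to remove this factor. We build a family of candidate balls for each accuracy $\tau=\gamma+\delta,(\gamma+\delta)/2,\dots$, down to about $\delta$. The logarithm of its size depends on the ratio $(\gamma+\delta)/\tau$ rather than on $1/\tau$. One candidate misses at most a $\tau$ fraction of the input among the optimal inliers. This guarantee is one-sided, so the families are not nets. However, such a candidate is either close to the optimal ball in symmetric difference, or it covers more points than the optimal ball does. That is enough to validate it along a \textbf{chain} of coarser candidates.

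\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|c}
\hline
\textbf{Problem and resource}&\textbf{Ding~\cite{Ding}}&\textbf{This paper}\\\hline
Stable MEB, time&$\tilde O\big((\frac1{\epsilon^2\beta}+\frac1{\epsilon^8})d\big)$&$\Theta\big(\frac d{\epsilon^2\beta}\big)$ (Thms.~\ref{the-stable}, \ref{the-entries})\\
Hybrid MEB, time&$O\big(n+M+e^{O(1/\epsilon^2)}d\big)$&$O\big(n+M+\frac d{\epsilon^2\delta}\big)$ (Thm.~\ref{the-hybrid})\\
Covering approx., entries read&lower bound left open&$\Theta(d^2/\delta)$ (Thms.~\ref{the-main}, \ref{the-entries})\\
Outliers, samples&$(2+\frac\gamma\delta)^{O(1/\epsilon)}\mathrm{poly}(\frac1\delta)$&formula (\ref{eq-main}) (Thms.~\ref{the-main}, \ref{the-rows})\\
Outliers, exponent, $\gamma\gg\delta$&$O(\frac1\epsilon\log\frac\gamma\delta)$&optimal under Gap-ETH (Thm.~\ref{the-eth})\\
Outliers, exponent, $\gamma\le\delta$&$O(\frac\gamma{\epsilon\delta})$ (linear in $n$)&$O(\frac{\gamma^2}{\epsilon\delta^2}\log\frac{2\delta}\gamma)$ (Thm.~\ref{the-fast})\\\hline
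\end{tabular}
\medskip
\caption{Results for constant success probability. $M$ is the number of non-zero entries of the input matrix and $\beta$ is the stability parameter. The lower bound in the first row assumes $d\ge1/\epsilon^2$. ``Exponent'' is the logarithm of the exponential factor in the running time.}
\label{tab}
\end{table}

\smallskip
\textbf{MEB without outliers.} Here we run the Frank--Wolfe iteration on small random batches. The iteration maintains a lower bound on the optimal radius. This single quantity serves both the stable and the hybrid problem, so we need neither a search for the radius nor a call to an algorithm for outliers.

\smallskip
\textbf{Running time with outliers.} The exponential factor in our sample-optimal algorithm is $(2+\gamma/\delta)^{O(1/\epsilon)}$, as in~\cite{Ding} up to the constant in the exponent. We show that this is the right order for every large ratio $\gamma/\delta$, assuming Gap-ETH. For small ratios we do better. Instead of avoiding every outlier, we cancel their average effect by a few long backward steps.

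\smallskip
Section~\ref{sec-pre} contains the definitions and tools. Section~\ref{sec-meb} treats MEB without outliers, and Section~\ref{sec-out} proves the upper bound in (\ref{eq-main}). Section~\ref{sec-fast} gives the faster algorithm for few outliers, and Section~\ref{sec-lb} the lower bounds.

\subsection{Previous Work}

The closest work is~\cite{Ding}, whose problem formulations we use. Clarkson, Hazan and Woodruff~\cite{CHW} gave sublinear algorithms and lower bounds for radius approximation of arbitrary instances. Alon \emph{et al.}~\cite{ADPR} studied the testing version of the problem without outliers, and Epstein and Silwal~\cite{ES} showed that $O(d/\delta)$ points suffice to test for an exact radius.

\smallskip
\textbf{MEB and core-sets.} Dimension-free core-sets are due to B\u{a}doiu, Har-Peled and Indyk~\cite{BHI} and to B\u{a}doiu and Clarkson~\cite{BC}. The update in Section~\ref{sec-cert} is the standard Frank--Wolfe step on the dual problem~\cite{Cla,Yil}. Giliberti, Hajiaghayi and Monemizadeh~\cite{GHM} recently used the same mean--variance summaries to find the optimal approximation ratio in the streaming model.

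\smallskip
\textbf{Sampling and compression.} The VC bound of~\cite{LLS} gives sample size $O\big(\frac{\gamma+\delta}{\delta^2}(d\log\frac e{\gamma+\delta}+\log\frac1\eta)\big)$. The logarithm cannot be removed from uniform convergence, even for halfspaces~\cite{KL}. Bousquet \emph{et al.}~\cite{BHMZ} removed it in the noiseless case for \emph{stable compression schemes}. For $\gamma=0$, the upper bound in (\ref{eq-main}) follows from their theorem and Lemma~\ref{lem-rule}. The agnostic extension of Hanneke and Kontorovich~\cite{HK} needs a scheme that is stable on the whole noisy sample, and the choice of which points to discard is not. The optimal agnostic learner of Mathiasen, Qian and Zhivotovskiy~\cite{MQZ} applies to general VC classes, whereas we must output a ball of bounded radius from a dimension-free sample. Our random subset arguments follow Clarkson and Shor~\cite{CS}; see also Matou\v{s}ek~\cite{Mat}.

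\smallskip
\textbf{Computation with outliers.} Gao \emph{et al.}~\cite{GSSV} proved hardness results for approximating the smallest ball with a given coverage, and obtained better guarantees by returning ellipsoids. For halfspaces with a margin, Diakonikolas, Kane and Manurangsi~\cite{DKM} gave ETH lower bounds, and an algorithm whose exponent decreases quadratically in the allowed blow-up of the error. Theorems~\ref{the-fast} and~\ref{the-eth} are counterparts for MEB. The idea of guessing a few corrections for the outliers comes from their work.

\section{Definitions and Preliminaries}\label{sec-pre}

The input $P$ consists of the $n$ rows of an $n\times d$ matrix, and repeated points are allowed. We use the real RAM model. Samples are drawn from $P$ independently and uniformly. A sample is a sequence, and its subsets are sets of positions with the inherited order. The letter $C$ denotes a sufficiently large absolute constant.

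We write $\B(c,r)$ for the closed ball with center $c$ and radius $r\ge0$, and regard the empty set as a ball of radius $0$. The radius of the MEB of a set $Q$ is $\Rad(Q)$. For $A\subseteq\R^d$, let $\mu(A)$ be the fraction of $P$ in $A$, and let $\out(A)=1-\mu(A)$.

\begin{definition}[Approximations]
Let $B^*$ be a smallest ball with $\out(B^*)\le\gamma$, and let $r_\gamma$ be its radius. A \emph{$(1+\epsilon,1-\delta)$-approximation} of $(P,\gamma)$ is a ball $B$ of radius at most $(1+\epsilon)r_\gamma$ with $\out(B)\le\gamma+\delta$. For $\gamma=0$, it is a \emph{$(1+\epsilon)$-radius approximation} if $\out(B)=0$, and a \emph{$(1-\delta)$-covering approximation} if its radius is at most $r_0=\Rad(P)$.
\end{definition}

\begin{definition}[Stability]
$P$ is \emph{$(\alpha,\beta)$-stable} if $r_\beta>(1-\alpha)\Rad(P)$.
\end{definition}

In the notation of~\cite{Ding}, these are the instances whose stability threshold exceeds the known lower bound $\beta_0=\beta$. Throughout, $0\le\gamma<1$, $0<\delta<1-\gamma$, $0\le\epsilon<1$ and $0<\eta\le1/3$. We set
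\[
\bg=\gamma+\delta,\qquad D=\min\{d,1/\epsilon\},\qquad L=\ln(1/\eta).
\]

\subsection{Certificates and Compression}\label{sec-cert}

A \emph{certificate} for a set $Q$ is a pair $(c,v)$ with $c=\E X$ and $v=\E\|X-c\|^2$ for some random point $X$ of $Q$. For example, $(p,0)$ is a certificate for each $p\in Q$. To \emph{update} $(c,v)$ with a point $x\in Q$, let $\ell=\|x-c\|$. If $\ell^2\le v$, do nothing. Otherwise set
\begin{equation}\label{eq-update}
c\leftarrow c+\frac{\ell^2-v}{2\ell^2}(x-c),\qquad v\leftarrow\Big(\frac{\ell^2+v}{2\ell}\Big)^2 .
\end{equation}

\begin{lemma}\label{lem-cert}
Let $o$ be the center of the MEB of $Q$.
\begin{enumerate}
\item[(a)] Every certificate satisfies $v+\|c-o\|^2\le\Rad(Q)^2$.
\item[(b)] An update yields a certificate and does not decrease $v$.
\item[(c)] If at least $T$ updates in a sequence have $\ell\ge h$, then at the end $v\ge\frac T{T+4}h^2$.
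\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $v+\|c-o\|^2=\E\|X-o\|^2$. Replacing $X$ by $x$ with probability $a$ gives mean $c+a(x-c)$ and variance $(1-a)v+a(1-a)\ell^2$. The update takes the $a\in[0,1]$ that maximizes this variance, which proves (b). For (c), suppose that $v\ge\frac t{t+4}h^2$ and $\ell\ge h$. The choice $a=\frac2{t+4}$ shows that the new variance is at least $(\frac{t+2}{t+4})^2h^2\ge\frac{t+1}{t+5}h^2$. Induction on $t$ completes the proof.
\qed\end{proof}

The next lemma says that the usual MEB algorithms are stable compression schemes in the sense of~\cite{BHMZ}. It is the only geometric fact needed in Section~\ref{sec-out}.

\begin{lemma}\label{lem-rule}
Let $z=d+1$ or, if $\epsilon>0$, let $z=\lceil2/\epsilon\rceil+1$. To every finite sequence $I$ of points one can assign a ball $B(I)$ and a subset $\kappa(I)\subseteq I$ of size at most $z$ such that
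\begin{enumerate}
\item[(a)] $B(I)$ contains $I$ and has radius at most $(1+\epsilon)\Rad(I)$;
\item[(b)] $B(J)=B(I)$ whenever $\kappa(I)\subseteq J\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $B(\emptyset)=\emptyset$. For $z=d+1$, let $B(I)$ be the MEB of $I$, and let $\kappa(I)$ consist of at most $d+1$ points with the same MEB. Then (b) follows from the uniqueness of the MEB.

In the other case, start from $(p,0)$, where $p$ is the first point of $I$. In each of $T=\lceil2/\epsilon\rceil$ rounds, find the point $x\in I$ farthest from $c$, breaking ties by position. Record the ball $\B(c,\|x-c\|)$ and update with $x$. Let $B(I)$ be the first smallest recorded ball, and let $h$ be its radius. By Lemma~\ref{lem-cert}, $h^2\le(1+4/T)\Rad(I)^2\le(1+\epsilon)^2\Rad(I)^2$. Let $\kappa(I)$ consist of $p$ and the selected points. Deleting other points does not change the run, which gives (b).
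\qed\end{proof}

We call these the \emph{exact rule} and the \emph{iterative rule}. The exact rule can be computed in expected time $2^{O(d)}|I|$~\cite{Gar,GW}, and the iterative rule takes time $O(|I|d/\epsilon)$.

\section{Sublinear Time Algorithms for MEB}\label{sec-meb}

In this section $\gamma=0$ and $\epsilon>0$. Both algorithms rest on one procedure, which returns a ball covering most of $P$ together with a certificate of almost the same size.

\subsection{The Sampling Procedure}

\begin{algorithm}[h]
\caption{\textbf{Certified Sampling}}\label{alg-cert}
\begin{algorithmic}[1]
\REQUIRE $P$ and parameters $\xi\in(0,1)$, $\delta$, $\eta$.
\STATE Let $T=4\lceil2/\xi+L\rceil$ and $b=\lceil28/\delta\rceil$. Start from $(c,v)=(p,0)$ for any $p\in P$.
\STATE Repeat $T$ times: sample $b$ points, let $x$ be the one farthest from $c$, record the ball $\B(c,\|x-c\|)$, and update $(c,v)$ with $x$.
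\STATE Pick $\lceil\log_2(3/\eta)\rceil$ balls independently and uniformly from the $T/2$ smallest recorded balls.
\STATE Sample $\lceil CL/\delta\rceil$ new points, and let $B$ be the picked ball that misses the fewest of them. Return $B$ and $(c,v)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{the-cert}
The radius of the ball $B$ returned by Algorithm~\ref{alg-cert} is at most $\sqrt{(1+\xi)v}$, and $v\le\Rad(P)^2$. With probability at least $1-\eta$, we have $\out(B)\le\delta$. The algorithm uses $O((1/\xi+L)/\delta)$ samples and $O((1/\xi+L^2)d/\delta)$ time.
\end{theorem}

\begin{proof}
At least $T/2$ updates have $\ell$ at least the radius of $B$. Since $8/T\le\xi$, the first sentence follows from Lemma~\ref{lem-cert}.

Call a round \emph{bad} if its ball has $\out>\delta/4$. In a bad round, the whole batch avoids the $\lceil\delta n/4\rceil$ points farthest from $c$. Given the past, this has probability at most $(1-\delta/4)^b\le e^{-7}$. So at least $T/4$ rounds are bad with probability at most $2^Te^{-7T/4}\le e^{-T}\le\eta/3$. Otherwise, at least half of the $T/2$ smallest balls have $\out\le\delta/4$, and Step 3 picks one of them except with probability $\eta/3$.

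By the Chernoff bound, the following holds for all picked balls except with probability $\eta/3$. Those with $\out\le\delta/4$ miss at most a $\delta/2$ fraction of the new sample, and those with $\out>\delta$ miss more than a $\delta/2$ fraction. Hence $\out(B)\le\delta$. Step 2 takes time $O(Tbd)$ and Step 4 takes time $O(L^2d/\delta)$.
\qed\end{proof}

With $\xi=\epsilon$ and constant $\eta$, this is a $(1+\epsilon,1-\delta)$-approximation in time $O(d/(\epsilon\delta))$. Theorem~\ref{the-entries} shows that this time is optimal when $d\ge1/\epsilon$.

\subsection{MEB under the Stability Assumption}

\begin{theorem}\label{the-stable}
Let $\epsilon\le1/4$ and let $P$ be $(\epsilon^2,\beta)$-stable. Run Algorithm~\ref{alg-cert} with $\xi=\epsilon^2$ and $\delta=\beta$. With probability at least $1-\eta$, the ball $\B(c,(1+3\epsilon)\sqrt v)$ is a $(1+3\epsilon)$-radius approximation. The running time is $O((\epsilon^{-2}+L^2)d/\beta)$.
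\end{theorem}

\begin{proof}
Let $R=\Rad(P)$. The bound on the radius holds because $v\le R^2$. If $\out(B)\le\beta$, then $B$ has radius more than $(1-\epsilon^2)R$ by stability. Thus
\[
v\ge\frac{(1-\epsilon^2)^2}{1+\epsilon^2}R^2\ge(1-3\epsilon^2)R^2 .
\]
By Lemma~\ref{lem-cert}(a), $c$ is within $\sqrt3\epsilon R$ of the optimal center. So the distance from $c$ to any point of $P$ is at most
\[
(1+\sqrt3\epsilon)R\le\sqrt{\frac{1+\sqrt3\epsilon}{1-\sqrt3\epsilon}}\,\sqrt v\le(1+3\epsilon)\sqrt v,
\]
where the last step uses $\epsilon\le1/4$.
\qed\end{proof}

\subsection{General MEB}

\begin{algorithm}[h]
\caption{\textbf{Hybrid Algorithm}}\label{alg-hybrid}
\begin{algorithmic}[1]
\STATE Run Algorithm~\ref{alg-cert} with $\xi=\epsilon^2/4$ to obtain $B$ and $(c,v)$.
\STATE In one pass, compute $\ell=\max_{p\in P}\|p-c\|$.
\STATE If $\ell\le(1+\epsilon)\sqrt v$, return $\B(c,\ell)$ as a radius approximation. Otherwise return $B$ as a covering approximation.
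\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{the-hybrid}
With probability at least $1-\eta$, Algorithm~\ref{alg-hybrid} returns either a $(1+\epsilon)$-radius approximation or a $(1-\delta)$-covering approximation of radius at most $(1-\epsilon^2/10)\Rad(P)$, and says which. It uses $O((\epsilon^{-2}+L)/\delta)$ samples and one pass. If the pass lists the $M$ non-zero entries of the input, the running time is $O\big(n+M+(\epsilon^{-2}+L^2)d/\delta\big)$.
\end{theorem}

\begin{proof}
The first answer is always correct, since $v\le\Rad(P)^2$. Suppose that $\ell>(1+\epsilon)\sqrt v$. One more update, with the farthest point, shows that
\[
\Rad(P)\ge\frac{\ell^2+v}{2\ell}\ge\Big(1+\frac{\epsilon^2}{2(1+\epsilon)}\Big)\sqrt v\ge\Big(1+\frac{\epsilon^2}4\Big)\sqrt v .
\]
The radius of $B$ is at most $(1+\epsilon^2/8)\sqrt v\le(1-\epsilon^2/10)\Rad(P)$, and $\out(B)\le\delta$ with probability at least $1-\eta$. Expanding $\|p-c\|^2$ into inner products, the pass takes time $O(n+M+d)$.
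\qed\end{proof}

\section{Sample-Optimal Algorithm for MEB with Outliers}\label{sec-out}

We use the rule of Lemma~\ref{lem-rule} with the smaller value of $z$, so $2\le z=O(D)$.

\smallskip
\textbf{High-level idea.} If we could recognize the inliers in a sample of size $O(z/\tau)$, their ball would miss an inlier mass of at most $\tau$. We cannot recognize them, but a random subset of the sample gives the same ball with probability $(\bg/\tau)^{-z}2^{-O(z)}$. Section~\ref{sec-key} turns this into a list of candidates, and Section~\ref{sec-chain} selects one of them.

\subsection{Two Key Lemmas for Generating Candidates}\label{sec-key}

The case $K=0$ of the first lemma is the bound of~\cite{BHMZ}, up to constants. The general case is needed in Section~\ref{sec-fast}.

\begin{lemma}\label{lem-gen}
Let $G\subseteq\R^d$, let $0<\tau<1$, and let $K\ge0$ be an integer. Let $S$ be a sample of size $m$. With probability at least $1-2^{z+2K}e^{-\tau m/4}$, every $I\subseteq S\cap G$ that omits at most $K$ members of $S\cap G$ satisfies $\mu(G\setminus B(I))\le\tau$.
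\end{lemma}

\begin{proof}
Let $J\subseteq S$ contain each position independently with probability $1/2$, and put $A=G\setminus B(J\cap G)$. Let $\mathcal E$ be the event that $\mu(A)>\tau$ and at most $K$ members of $S\setminus J$ lie in $A$.

Suppose that $S$ has a subset $I$ violating the claim. With probability at least $2^{-z-K}$, the set $J$ contains $\kappa(I)$ and none of the omitted members. Then $B(J\cap G)=B(I)\supseteq I$, so $\mathcal E$ occurs. Hence the claim fails with probability at most $2^{z+K}\Pr[\mathcal E]$.

To bound $\Pr[\mathcal E]$, fix the positions of $J$ and the points in them, and suppose that $\mu(A)>\tau$. The number $Y$ of other sample points in $A$ is binomial, and
\[
\Pr[Y\le K]\le2^K\,\E\,2^{-Y}\le2^K(1-\tau/2)^{m-|J|}.
\]
Averaging over the positions gives $\Pr[\mathcal E]\le2^K(1-\tau/4)^m$.
\qed\end{proof}

Call a ball $g$ \emph{$\tau$-good} if its radius is at most $(1+\epsilon)r_\gamma$ and $\mu(B^*\setminus g)\le\tau$.

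\begin{lemma}[Candidates]\label{lem-cand}
Let $0<\tau\le\bg$ and $\Lambda\ge1$. From $O((z+\Lambda)/\tau)$ samples one can construct a family of at most $\lceil\Lambda/z\rceil\lceil(500\bg/\tau)^z\rceil$ balls that contains a $\tau$-good ball with probability at least $1-e^{-\Lambda}$.
\end{lemma}

\begin{proof}
Put $s=\lceil12z/\tau\rceil$ and $k=\lceil6\bg s\rceil$, so that $72z\le k\le79z\bg/\tau$. Draw a sample $S$ of size $s$. Take $\lceil(500\bg/\tau)^z\rceil$ independent random subsets $J\subseteq S$, each containing every position independently with probability $p=z/(z+k)$, and list the balls $B(J)$.

Let $I=S\cap B^*$. By Lemma~\ref{lem-gen} with $G=B^*$ and $K=0$, the ball $B(I)$ is $\tau$-good except with probability $2^ze^{-3z}\le e^{-2z}$. Since $k\ge6\,\E|S\setminus I|$, the Chernoff bound gives $|S\setminus I|\le k$ except with probability $2^{-k}\le e^{-2z}$. In that case, each $J$ satisfies $\kappa(I)\subseteq J\subseteq I$ with probability at least
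\[
p^z(1-p)^k\ge(1+k/z)^{-z}e^{-z}\ge(218\bg/\tau)^{-z}.
\]
As $(500/218)^z\ge2z$, the ball $B(I)$ is listed except with probability $e^{-2z}$. Altogether, the list has no $\tau$-good ball with probability at most $3e^{-2z}\le e^{-z}$. The required family is the union of $\lceil\Lambda/z\rceil$ independent lists.
\qed\end{proof}

\subsection{Selecting a Candidate by Chaining}\label{sec-chain}

Let $q$ be the least integer with $2^{-q}\bg\le\delta/8$. For $0\le j\le q$, set
\[
\tau_j=2^{-j}\bg,\qquad\eta_j=2^{-j}\eta/8,\qquad\lambda_j=2^{j/2}\frac\delta{200\bg}.
\]
Then $\tau_q>\delta/16$, $\sum_j\eta_j\le\eta/4$, $\lambda_j\le1/50$, and
\begin{equation}\label{eq-sum}
12\sum_j\lambda_j\tau_j\le\frac{12\delta}{200}\sum_{j\ge0}2^{-j/2}\le\frac\delta4 .
\end{equation}

\begin{algorithm}[h]
\caption{\textbf{MEB with Outliers}}\label{alg-main}
\begin{algorithmic}[1]
\STATE For $0\le j\le q$, build a family $\F_j$ by Lemma~\ref{lem-cand} with $\tau=\tau_j$ and $\Lambda=\ln(1/\eta_j)$. Let $\F_{-1}=\{\R^d\}$.
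\STATE Draw a new sample of size $m=\lceil C\bg(z+L)/\delta^2\rceil$. Let $\hat\mu$ and $\hout$ be the analogues of $\mu$ and $\out$ for this sample.
\STATE A \emph{chain} is a sequence $(B_{-1},B_0,\dots,B_j)$ with $0\le j\le q$ and $B_i\in\F_i$. Its \emph{score} is
\[
W=\hout(B_j)+\sum_{i=0}^j\lambda_i\,\hat\mu(B_{i-1}\triangle B_i).
\]
\STATE Return a smallest ball that is the last member of a chain with $W\le\gamma+3\delta/4$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{the-main}
With probability at least $1-\eta$, Algorithm~\ref{alg-main} returns a $(1+\epsilon,1-\delta)$-approximation of $(P,\gamma)$. It uses
\[
O\Big(\frac{\gamma+\delta}{\delta^2}\Big(\min\Big\{d,\frac1\epsilon\Big\}+\log\frac1\eta\Big)\Big)
\]
samples, and its expected running time is $(2+\gamma/\delta)^{O(D)}L^3d/\delta$.
\end{theorem}

The proof needs two lemmas. The first says that no score is much too small, and the second that some good ball has a small score. In both, the families are fixed and the probability is over Step 2.

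\begin{lemma}\label{lem-sound}
With probability at least $1-\eta/4$, every chain satisfies $\out(B_j)\le W+\delta/4$.
\end{lemma}

\begin{proof}
Fix $A\in\F_{i-1}$ and $B\in\F_i$. For a random $x\in P$, let $X=\mathbf 1[x\notin B]-\mathbf 1[x\notin A]$, so that $X^2=\mathbf 1[x\in A\triangle B]$. Since $e^{-u-u^2}\le1-u$ for $|u|\le1/2$, we have
\[
\E\exp(-\lambda_iX-\lambda_i^2X^2)\le\exp(-\lambda_i\E X).
\]
Multiply over the $m$ sample points and apply Markov's inequality. Except with probability $e^{-H_i}$,
\begin{equation}\label{eq-link}
\out(B)-\out(A)\le\hout(B)-\hout(A)+\lambda_i\hat\mu(A\triangle B)+\frac{H_i}{\lambda_im}.
\end{equation}
Take $H_i=\ln(|\F_{i-1}||\F_i|/\eta_i)$. Then (\ref{eq-link}) holds for all $i$, $A$ and $B$, except with probability $\eta/4$. By Lemma~\ref{lem-cand}, $H_i=O((i+1)(z+L))$. Therefore
\[
\sum_i\frac{H_i}{\lambda_im}=O\Big(\frac{\bg(z+L)}{\delta m}\Big)\sum_{i\ge0}(i+1)2^{-i/2}\le\frac\delta4
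\]
when $C$ is large enough. It remains to add up (\ref{eq-link}) along the chain.
\qed\end{proof}

\begin{lemma}\label{lem-complete}
Suppose that each $\F_i$ with $i\ge0$ contains a $\tau_i$-good ball $g_i$, and let $g_{-1}=\R^d$. With probability at least $1-\eta/2$, one of the chains $(g_{-1},\dots,g_j)$ has $W\le\gamma+3\delta/4$.
\end{lemma}

\begin{proof}
By Bernstein's inequality, $\hout(B^*)\le\gamma+\delta/4$ except with probability $e^{-\Omega(m\delta^2/\bg)}\le\eta/4$. By the Chernoff bound, $\hat\mu(B^*\setminus g_i)\le2\tau_i$ for all $i$, except with probability
\[
\sum_ie^{-m\tau_i/3}\le\sum_{i\ge0}e^{-2^im\delta/48}\le\eta/4 .
\]
Assume both events, and let $e_i=\hout(g_i)-\hout(B^*)=\hat\mu(B^*\setminus g_i)-\hat\mu(g_i\setminus B^*)$. Then
\begin{equation}\label{eq-dich}
e_i\le2\tau_i\qquad\text{and}\qquad\hat\mu(g_i\triangle B^*)=2\hat\mu(B^*\setminus g_i)-e_i\le4\tau_i-e_i .
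\end{equation}
Let $j$ be the first index with $e_j\le0$, or $j=q$ if there is none. For $0\le i\le j$ we have $\hat\mu(g_{i-1}\triangle B^*)\le8\tau_i$. For $i=0$ this holds because $\hout(B^*)\le\tau_0$, and for $i>0$ it follows from (\ref{eq-dich}) and $e_{i-1}>0$. By the triangle inequality, $\hat\mu(g_{i-1}\triangle g_i)\le12\tau_i-e_i$. Dropping the negative terms $-\lambda_ie_i$ for $i<j$, we get
\[
W\le\hout(B^*)+(1-\lambda_j)e_j+12\sum_i\lambda_i\tau_i .
\]
Either $e_j\le0$, or $j=q$ and $e_j\le2\tau_q\le\delta/4$. Together with (\ref{eq-sum}), this gives $W\le\gamma+3\delta/4$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{the-main}]
All families contain good balls except with probability $\eta/4$. So the conclusions of both lemmas hold with probability at least $1-\eta$. By Lemma~\ref{lem-complete}, the output exists and has radius at most $(1+\epsilon)r_\gamma$. By Lemma~\ref{lem-sound}, it has $\out\le\gamma+\delta$.

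\smallskip
\textbf{Sample size.} Step 1 uses $\sum_jO((z+L+j)/\tau_j)=O((z+L+q)/\delta)$ samples. This is $O(m)$, because $q=O(\bg/\delta)$.

\smallskip
\textbf{Running time.} There are $(2+\gamma/\delta)^{O(z)}L$ candidates, and each is computed from $O(z/\delta)$ points. We test each candidate against the $m$ new points, and compute $\hat\mu(A\triangle B)$ for all pairs on consecutive levels in time $O(m)$ per pair. The least score of a chain ending in each ball is then a shortest path computation in a layered graph.
\qed\end{proof}

\begin{remark}[kernels]
With the iterative rule, all our algorithms use only distances and affine combinations of sample points. The sample bounds with $D=1/\epsilon$ therefore hold in the feature space of any kernel.
\end{remark}

\section{Extension: A Faster Algorithm for Few Outliers}\label{sec-fast}

\begin{theorem}\label{the-fast}
Let $\epsilon>0$ and $0<\gamma\le\delta$. With probability at least $2/3$, a $(1+\epsilon,1-\delta)$-approximation of $(P,\gamma)$ can be computed from $O(1/(\epsilon\delta))$ samples in time
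\[
\exp\Big(O\Big(\frac{\gamma^2}{\epsilon\delta^2}\log\frac{2\delta}\gamma\Big)\Big)\cdot O\Big(\frac d{\epsilon^2\delta}\Big).
\]
In particular, the time is polynomial in $d$, $1/\epsilon$ and $1/\delta$ if $\gamma\le\sqrt\epsilon\,\delta$.
\end{theorem}

Put $\alpha=\delta/(400\gamma)$. If $\alpha<10$, Algorithm~\ref{alg-main} with the iterative rule already has these bounds. So assume that $\alpha\ge10$.

\smallskip
\textbf{The algorithm.} Draw a sample $S$ of size $m=\lceil C/(\epsilon\delta)\rceil$. Let $K=\lfloor\delta m/10\rfloor$ and $T=\lceil C/\epsilon\rceil$. Draw independent uniform ranks $\rho_0,\dots,\rho_{T-1}\in\{1,\dots,K\}$. For every $Z\subseteq\{0,\dots,T-1\}$ with $|Z|\le20T/\alpha^2$, perform the following walk, starting at the first point $c_0$ of $S$.

At time $t$, rank $S$ by decreasing distance from $c_t$, breaking ties by position. Let $\ell_t$ be the distance of rank $K+1$, and let $x_t$ be the point of rank $\rho_t$. Let $y_t$ be the point of the segment from $c_t$ to $x_t$ at distance $\ell_t$ from $c_t$. Set
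\[
c_{t+1}=c_t+a_t\sigma_t(y_t-c_t),\qquad a_t=\frac{32}{t+512},\qquad\sigma_t=\begin{cases}-\alpha&t\in Z,\\1&t\notin Z.\end{cases}
\]
Among all walks and all $t<T$, take the smallest ball $\B(c_t,\ell_t)$. Let $I$ be the set of points of $S$ inside it, and return $B(I)$, computed by the iterative rule.

\begin{lemma}\label{lem-walk}
Suppose that $c_0\in B^*$ and $|S\setminus B^*|\le K/\alpha$. With probability at least $0.9$, some walk has $\ell_t\le(1+\epsilon)r_\gamma$ for some $t<T$.
\end{lemma}

\begin{proof}
If $r_\gamma=0$, then $\ell_0=0$. Otherwise we may assume that $B^*$ is the unit ball at the origin. For the analysis, we generate $Z$ during the walk. If $x_t\in B^*$, then $t\notin Z$. If $x_t\notin B^*$, we put $t$ in $Z$ with probability $1/(\alpha+1)$. In the latter case $\sigma_t$ has mean $0$ and second moment $\alpha$. Given the past, $x_t\notin B^*$ has probability at most $1/\alpha$. Hence $\E\sigma_t^2\le2$ and $\E|Z|\le T/\alpha^2$. In particular, the algorithm tries this $Z$ with probability at least $0.95$.

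Consider a step with $\ell>1+\epsilon$, and omit the index $t$. We claim that if $x\in B^*$, then
\begin{equation}\label{eq-drift}
2\langle y-c,c\rangle=\|y\|^2-\|c\|^2-\ell^2\le-\tfrac18\|c\|^2-\tfrac12(\ell^2-1).
\end{equation}
By convexity, $\|y\|\le\max\{1,\|c\|\}$. This proves the claim if $\|c\|\le1$. If $\|c\|>1$, the middle expression is at most $-\ell^2$. The ball $\B(c,\ell)$ contains at least $m-K>K$ sample points, so it meets $B^*$. Thus $\|c\|\le1+\ell\le2\ell$, and the claim follows again.

The outliers contribute nothing to the expected linear term, and $x\in B^*$ with probability at least $1/2$. Using (\ref{eq-drift}) and $a\le1/16$, the next center $c'$ satisfies
\[
\E\|c'\|^2\le\Big(1-\frac a{16}\Big)\|c\|^2-\frac a4(\ell^2-1)+2a^2\ell^2\le\Big(1-\frac a{16}\Big)\|c\|^2-\frac{a\epsilon}4+2a^2 .
\]
Let $\Phi_t=(t+511)(t+510)\|c_t\|^2$. Given the past, and as long as $\ell_t>1+\epsilon$, we obtain
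\[
\E\Phi_{t+1}\le\Phi_t-8\epsilon t+2048 .
\]
Let $\pi$ be the probability that $\ell_t>1+\epsilon$ for all $t<T$. Stop the walk at the first time with $\ell_t\le1+\epsilon$, or at time $T$. Summing the last inequality gives
\[
0\le512^2+2048T-4\epsilon T(T-1)\pi .
\]
Hence $\pi\le0.05$ when $C$ is large enough.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{the-fast}]
We have $c_0\in B^*$ with probability at least $0.99$. By Markov's inequality, $|S\setminus B^*|\le20\gamma m\le K/\alpha$ with probability at least $0.95$. When Lemma~\ref{lem-walk} succeeds, $B(I)$ has radius at most $(1+\epsilon)^2r_\gamma$. The set $I$ omits at most $K$ points of $S$. So Lemma~\ref{lem-gen} with $G=\R^d$ gives $\out(B(I))\le\delta$, except with probability $2^{z+2K}e^{-\delta m/4}\le2^ze^{-\delta m/10}\le0.05$. The total failure probability is less than $1/3$, and it remains to replace $\epsilon$ by $\epsilon/3$.

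There are at most $(e\alpha^2/20)^{20T/\alpha^2}$ sets $Z$. With linear time selection, each walk takes time $O(Tmd)$.
\qed\end{proof}

\section{Lower Bounds}\label{sec-lb}

The first two bounds hold for randomized adaptive algorithms with unlimited computation. They hold for all $n$ that are sufficiently large in terms of the other parameters. We draw the rows independently from a distribution with finite support, so the frequencies in $P$ are arbitrarily close to the probabilities, except with probability $o(1)$ as $n\to\infty$.

Both bounds hide $k$ orthonormal vectors $u_1,\dots,u_k$. For $k\ge2$, the ball with center $o=\frac1k\sum_iu_i$ and radius $R_k=\sqrt{1-1/k}$ contains these vectors and the origin. For $k=1$, so does the ball $\B(u_1/2,1/2)$, and we put $R_1=1/2$. Let
\[
k_0=\max\big\{1,\min\{d,\lfloor1/(2\epsilon)\rfloor\}\big\}\ge D/4 .
\]
Then $(1+\epsilon)R_k<1$ for all $k\le k_0$.

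If an algorithm outputs a ball with center $x$, call the index $i$ \emph{wrong} if $\langle x,u_i\rangle\le0$. A ball of radius less than $1$ misses $u_i$ for every wrong $i$, and never contains both $u_i$ and $-u_i$. We also use the following form of Markov's inequality.
\begin{itemize}
\item[$(*)$] If the expected number of wrong indices is at least $0.45k$, then at least $k/10$ indices are wrong with probability at least $0.38$.
\end{itemize}

\subsection{The Number of Points}

\begin{theorem}\label{the-rows}
Let $\delta\le(1-\gamma)/50$. Every algorithm that returns a $(1+\epsilon,1-\delta)$-approximation with probability at least $1-\eta$ must read
$\Omega\big((1-\gamma)\frac{\gamma+\delta}{\delta^2}(D+L)\big)$ rows on some input.
\end{theorem}

\begin{proof}
We use Assouad's method~\cite{Tsy}. Let $k\le k_0$, and let $u_i=\pm e_i$ with independent uniform signs, where $e_i$ is the $i$-th coordinate vector. Put
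\[
\gamma'=\max\{0,\gamma-\delta\},\qquad a=(1-\gamma)\gamma'/2,\qquad\Delta=25\delta .
\]
Give each $u_i$ probability $(a+\Delta)/k$ and each $-u_i$ probability $a/k$. Spread probability $\gamma'-a$ over \emph{remote} points, each of probability at most $\delta$ and at distance at least $3$ from all other points. These probabilities add up to $\gamma'+a+\Delta\le1$, and the origin gets the rest.

A ball of radius $R_k$ misses probability at most $\gamma'$, which is either zero or less than $\gamma$. So for large $n$, a valid output has radius less than $1$. It contains no remote point, since it would then contain no other point. If at least $k/10$ indices are wrong, it misses probability at least $\gamma'+\Delta/10\ge\gamma+1.5\delta$, and so it is not valid.

An algorithm that reads $m$ rows can be simulated from $m$ independent samples. Two distributions that differ only in the sign of $u_i$ have Hellinger affinity $1-h$, where
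\[
h=\frac{(\sqrt{a+\Delta}-\sqrt a)^2}k\le\frac{\Delta^2}{k(a+\Delta)}=O\Big(\frac{\delta^2}{k(1-\gamma)(\gamma+\delta)}\Big),
\]
and $h\le1/2$. The total variation distance $t$ between their $m$-fold products satisfies $t^2\le1-(1-h)^{2m}$. Hence $t\le\sqrt{2mh}$ and $1-t\ge\frac12e^{-4mh}$. Each index is wrong with probability at least $(1-t)/2$.

Take $k=k_0$. If $m\le1/(200h)$, then by $(*)$ the algorithm fails with probability at least $0.38-o(1)>\eta$. This gives the term with $D$. Now take $k=1$. The algorithm fails with probability at least $\frac14e^{-4mh}-o(1)$, so $m\ge\ln(1/(5\eta))/(4h)$. The two bounds together prove the theorem.
\qed\end{proof}

\subsection{The Number of Entries}

Without outliers, we can bound the number of matrix entries read, and hence the running time in the model of~\cite{CHW,Ding}. The case $\epsilon=0$ of part (a) answers the question on covering approximation raised in~\cite{Ding}. The number of entries in that case is matched by Theorem~\ref{the-main}.

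\begin{theorem}\label{the-entries}
Let $\gamma=0$, and consider algorithms with success probability at least $2/3$.
\begin{enumerate}
\item[(a)] If $\delta\le1/50$, a $(1+\epsilon,1-\delta)$-approximation requires reading $\Omega(dD/\delta)$ entries.
\item[(b)] Fix a constant $A\ge1$. If $\epsilon,\beta>0$ are small enough in terms of $A$ and $d\ge1/\epsilon^2$, a $(1+A\epsilon)$-radius approximation of $(\epsilon^2,\beta)$-stable instances requires reading $\Omega(d/(\epsilon^2\beta))$ entries.
\end{enumerate}
\end{theorem}

Both parts use the following input, for $k\le d$ and $\Delta\le1/2$. Take $k$ disjoint blocks of $\lfloor d/k\rfloor$ coordinates. Let $u_i$ be a uniformly random signed coordinate vector in block $i$. Each row equals each $u_i$ with probability $\Delta/k$, and is zero otherwise.

\begin{lemma}\label{lem-hide}
If an algorithm reads at most $dk/(1600\Delta)$ entries of this input, then at least $k/10$ indices are wrong with probability at least $0.38$.
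\end{lemma}

\begin{proof}
Say that block $i$ is \emph{hit} if the algorithm reads a non-zero entry in it. Condition on the coins of the algorithm, on the vectors $u_j$ for $j\ne i$, and on which rows equal each of them. Until block $i$ is hit, the queries to it form a fixed sequence. Each of these entries is non-zero with probability at most $(2\Delta/k)/\lfloor d/k\rfloor\le4\Delta/d$. So a hit occurs among the first $d/(80\Delta)$ queries to block $i$ with probability at most $1/20$. At most $k/20$ blocks receive more queries than that. The expected number of hit blocks is therefore at most $k/10$.

If block $i$ is not hit, changing the sign of $u_i$ does not change the run, and $i$ is wrong for at least one of the two signs. So the expected number of wrong indices is at least $0.45k$, and $(*)$ applies.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{the-entries}]
For (a), take $k=k_0$ and $\Delta=20\delta$. A valid output has radius less than $1$. With $k/10$ wrong indices, such a ball misses probability at least $2\delta$. Lemma~\ref{lem-hide} gives the bound.

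For (b), take $k=\lfloor(16A\epsilon)^{-2}\rfloor\ge4$, $\theta=k\epsilon^2/4=\Theta(A^{-2})$ and $\Delta=2\beta/\theta\le1/2$. Overwrite $2^k$ random rows with the points $o+R_kk^{-1/2}\sum_i\pm u_i$, one for each choice of signs. Then $\Rad(P)=R_k$, and the algorithm reads one of these rows with probability $o(1)$.

For large $n$, deleting $\beta n$ rows leaves at least $(1-\theta)k$ of the vectors $u_i$. Apply Lemma~\ref{lem-cert}(a) to the uniform distribution on them. The squared radius of the remaining points is at least
\[
1-\frac1{(1-\theta)k}\ge R_k^2-\frac{2\theta}k=R_k^2-\frac{\epsilon^2}2>(1-\epsilon^2)^2R_k^2 .
\]
So $P$ is $(\epsilon^2,\beta)$-stable.

If $k/10$ indices are wrong for the center $x$, then $\sum_i|\langle x-o,u_i\rangle|\ge1/10$. One of the $2^k$ special points therefore has squared distance from $x$ at least
\[
R_k^2+\frac{R_k}{5\sqrt k}\ge(1+3.2A\epsilon)R_k^2>(1+A\epsilon)^2R_k^2 .
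\]
By Lemma~\ref{lem-hide}, the algorithm must read $\Omega(dk/\Delta)=\Omega(d/(A^4\epsilon^2\beta))$ entries.
\qed\end{proof}

\subsection{The Running Time with Outliers}

We use randomized Gap-ETH~\cite{Din,MR} in the following form. There are constants $\rho,c_0\in(0,1)$ such that no randomized algorithm running in time $O(2^{c_0N})$ can distinguish satisfiable 3-CNF formulas with $N$ clauses from those in which every assignment falsifies more than $\rho N$ clauses.

\begin{theorem}\label{the-eth}
Assume Gap-ETH. There are constants $c_1>0$ and $t_0$ such that the following holds for every $t\ge t_0$. No algorithm computes, with probability at least $2/3$, a $(1+\epsilon,1-\delta)$-approximation for all instances with $\gamma/\delta\le t$ in time $t^{c_1/\epsilon}(nd/\delta)^{O(1)}$.
\end{theorem}

\begin{proof}
Let $b=\lfloor\log_3(\rho t/2)\rfloor$, and choose $t_0$ so that $b\ge1$ and $t\le9^b$. Given a formula with $N\ge b$ clauses, split the clauses into $k=\lceil N/b\rceil\le2N/b$ groups of at most $b$ clauses.

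We first form the conflict graph of~\cite{FGLSS}. A \emph{vertex} is a group together with a consistent choice of one literal from each of its clauses. There are $V\le3^bk$ vertices. Two distinct vertices \emph{conflict} if they belong to the same group or contain complementary literals. A satisfiable formula has $k$ conflict-free vertices, so we may assume that $V\ge k$. Conversely, $(1-\rho/2)k$ conflict-free vertices give an assignment that falsifies at most $\rho kb/2\le\rho N$ clauses.

Let $d=V$ and $\theta=1/(4k)$. For each vertex $u$, include the point $x_u=(1+\theta)e_u$ once. For each conflicting pair $u<v$, let $w_{uv}=(3e_u+4e_v)/5$, and include the point $y_{uv}=-(1-4\theta/5)w_{uv}$ with multiplicity $V$. Set
\[
\epsilon=\theta/10,\qquad\gamma n=V-k,\qquad\delta n=\rho k/2 .
\]
Then $\gamma/\delta\le t$. Also $(\gamma+\delta)n<V$, so a ball with $\out\le\gamma+\delta$ contains every $y_{uv}$ and at least $(1-\rho/2)k$ of the points $x_u$.

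Suppose that $U$ is a conflict-free set of size $k$, and let $c=\theta\sum_{u\in U}e_u$. For $u\in U$ we have $\|x_u-c\|^2\le1+k\theta^2$. For each conflicting pair, $\langle w_{uv},c\rangle\le4\theta/5$, and hence $\|y_{uv}-c\|^2\le1+k\theta^2$. Thus $r_\gamma\le1+\theta/8$ and $(1+\epsilon)r_\gamma<1+\theta/4$.

On the other hand, suppose that a ball $\B(c,r)$ contains $x_u$, $x_v$ and $y_{uv}$. Then $\langle c,e_u\rangle$ and $\langle c,e_v\rangle$ are at least $1+\theta-r$, so
\[
\tfrac75(1+\theta-r)\le\langle w_{uv},c\rangle\le r-1+\tfrac45\theta .
\]
This forces $r\ge1+\theta/4$. Consequently, a ball of radius less than $1+\theta/4$ with $\out\le\gamma+\delta$ yields $(1-\rho/2)k$ conflict-free vertices.

We run the algorithm and accept if its output is such a ball. This distinguishes the two cases of Gap-ETH. For fixed $t$, the quantity $nd/\delta$ is polynomial in $N$, and $t^{c_1/\epsilon}\le9^{40c_1bk}\le9^{80c_1N}$. This is a contradiction if $c_1$ is small enough in terms of $c_0$.
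\qed\end{proof}

\section{Future Work}

Three gaps remain. First, our bounds on the sample size differ by a factor $1/(1-\gamma)$, which matters when almost all points are outliers. Second, we have no lower bound on the running time that matches Theorem~\ref{the-fast}. Is polynomial time possible when $\gamma/\delta$ is much larger than $\sqrt\epsilon$? Third, our query lower bounds say nothing about the hybrid problem, because its pass reads the whole input. We do not know whether $1/(\epsilon^2\delta)$ samples are necessary there.

Section~\ref{sec-out} uses only the two properties in Lemma~\ref{lem-rule}. It would be interesting to see whether the same method gives optimal sample sizes for $k$-center clustering and flat fitting with outliers.

\end{document}
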